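\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GS}{\mathbb{GS}}
\newcommand{\Ls}{\mathit{Ls}}
\newcommand{\Rs}{\mathit{Rs}}
\newcommand{\Lsu}{\underline{\mathit{Ls}}}
\newcommand{\Rsu}{\underline{\mathit{Rs}}}
\newcommand{\Lso}{\overline{\mathit{Ls}}}
\newcommand{\Rso}{\overline{\mathit{Rs}}}
\newcommand{\GL}{G^{\mathcal L}}
\newcommand{\GR}{G^{\mathcal R}}
\newcommand{\HL}{H^{\mathcal L}}
\newcommand{\HR}{H^{\mathcal R}}
\newcommand{\Num}[1]{\widehat{#1}}
\newcommand{\Conj}[1]{\overleftrightarrow{#1}}
\newcommand{\su}{\succcurlyeq}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\tg}{\trianglerighteq}
\renewcommand{\ge}{\geqslant}
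\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
\uppercase{\bf Short Proofs for Guaranteed Scoring Games}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Larsson, Neto, Nowakowski and Santos determined the structure of the monoid of Guaranteed Scoring Games: the order is decided by a finite recursion, each congruence class has a unique reduced form, and the inverse of an invertible game is its conjugate. We give short proofs of all three parts, starting from the definitions. For the comparison theorem, we attach to a game $H$ one explicit test game, whose sum with $G$ plays out the recursion. The four reductions then become cases of one lemma. The Conjugate Property follows from a stronger, one-sided statement: if $G+H$ is at least $0$, then $G$ is at least the conjugate of $H$. This has a direct inductive proof that makes no use of reduced forms.
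\end{abstract}

\section{Introduction}

In a scoring combinatorial game, Left and Right move alternately until the player whose turn it is has no move. A real score is then read off, which Left (she) wants to be large and Right (he) wants to be small. Under disjunctive sum these games form a monoid but not a group, so two games cannot in general be compared by playing their difference.

Classes of scoring games have been studied by Milnor \cite{Milnor}, Ettinger \cite{Ettinger} and Johnson \cite{Johnson}. The class $\GS$ of \emph{Guaranteed Scoring Games} originates in \cite{Waiting}. The main result of Larsson, Neto, Nowakowski and Santos \cite{GSG} describes its structure in three parts: constructive comparison, uniqueness of reduced forms, and the Conjugate Property.

Two methods carry most of their proof, and both are still standard. For comparison, they adapt the adjoints and linked games of Siegel \cite{SiegelMCF}. Later comparison theorems take the same route \cite{Absolute,SiegelDE,HMM}. For the Conjugate Property, they put a game and its inverse in reduced form and pair the options by summing a cycle of inequalities, a technique of Ettinger \cite{Ettinger}. Atomic-reversible options then need a case analysis of their own. The mis\`ere versions \cite{DeadEnds,DY} also use reduced forms and the cycle, although Davies and Yadav \cite{DY} shorten the case analysis by means of the simplest forms of \cite{SiegelDE}.

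We prove all three parts in full, and use neither method.

\begin{enumerate}
\item \emph{Constructive comparison} (Theorem~\ref{thm:comparison}). We write down a game $H^*$ such that $G\su H$ exactly when Left, playing second, scores at least $0$ in $G+H^*$. The conditions of the theorem are read off from Right's four kinds of opening move. This replaces adjoints, linked games, and the conversion of distinguishing games between Left- and Right-stops.

\item \emph{Unique reduced forms} (Theorems~\ref{thm:reductions} and~\ref{thm:unique}). With comparison proved first, a single lemma justifies all four reductions, and no further sums with distinguishing games have to be analyzed.

\item \emph{The Conjugate Property} (Corollary~\ref{cor:conjugate}). We show that $G+H\su0$ implies $G\su\Conj H$. Left can restore the hypothesis $G+H\su 0$ after every move of Right, so induction applies at once. There is no need to reduce the games or to pair their options.
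\end{enumerate}

Section~\ref{sec:background} contains the definitions and one lemma on pass-allowed stops. Section~\ref{sec:comparison} proves the comparison theorem, Section~\ref{sec:reductions} treats the reductions, and Section~\ref{sec:unique} proves uniqueness. Section~\ref{sec:conjugates} proves the Conjugate Property and can be read directly after Section~\ref{sec:comparison}. No proof relies on a cited result.

\begin{remark}
To our knowledge, the test game and the one-sided Theorem~\ref{thm:onesided} are new. The recursive shape of $H^*$ is that of Siegel's adjoint \cite{SiegelMCF}. Closest in purpose is the Left Provisional Game of \cite{Play}, a Normal-play game on pairs $[G,H]$ whose correctness is deduced from the comparison theorem. Our $H^*$ lies in $\GS$, and so it can be used to prove that theorem.

Lemmas~\ref{lem:stops}, \ref{lem:sufficient} and~\ref{lem:floor} are essentially in \cite{Waiting,GSG}, and we reprove them. The weak condition (P$_0$) below is the scoring version of the proviso as stated in \cite{SiegelDE,DY}. The inequality $H\su B$ in Lemma~\ref{lem:replace} is a step in the reversibility proof of \cite{GSG}. The uniqueness argument follows Conway's pattern \cite{Conway} as adapted in \cite{GSG}. We treat $\GS$ only, whereas \cite{Absolute,SiegelDE,DY} cover whole families of universes.
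\end{remark}

\section{Background}\label{sec:background}

A \emph{scoring game} is defined recursively as a pair $G=\langle\GL\mid\GR\rangle$. Each of the two \emph{sides} $\GL$ and $\GR$ is either a finite non-empty set of games, called that player's \emph{options}, or an \emph{atom} $\emptyset^s$ with $s\in\mathbb R$. Typical options are written $G^L$ and $G^R$. The game is \emph{left-atomic} if $\GL$ is an atom, and \emph{right-atomic} if $\GR$ is. The \emph{followers} of $G$ are the games at the nodes of its game tree, including $G$, and the \emph{birthday} $b(G)$ is the depth of the tree. We call $s$ a \emph{score of $G$} if $\emptyset^s$ is a side of some follower of $G$.

\subsection{Guaranteed Scoring Games}

\begin{definition}
A game is \emph{guaranteed} if each of its followers $F$ has the following property: if $F^{\mathcal L}=\emptyset^\ell$ then $\ell$ is the least score of $F$, and if $F^{\mathcal R}=\emptyset^r$ then $r$ is the greatest score of $F$. These games form the class $\GS$.
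\end{definition}

The Left options of the \emph{disjunctive sum} $G+H$ are the games $G^L+H$ and $G+H^L$. If there are none, then $\GL=\emptyset^g$ and $\HL=\emptyset^h$ for some $g,h$, and the Left side of $G+H$ is $\emptyset^{g+h}$. The Right side is defined in the same way. The \emph{conjugate} $\Conj G$ is obtained by exchanging the two sides at every node and negating every score. Each score of $G+H$ is a score of $G$ plus a score of $H$, so $\GS$ is closed under sums. It is also closed under conjugates and options. From now on, ``game'' means guaranteed game.

\begin{definition}
The \emph{Left-stop} $\Ls(G)$ is $\ell$ if $\GL=\emptyset^\ell$, and $\max\Rs(G^L)$ otherwise. The \emph{Right-stop} $\Rs(G)$ is $r$ if $\GR=\emptyset^r$, and $\min\Ls(G^R)$ otherwise. We write $G\su H$ if
\[
\Ls(G+X)\ge\Ls(H+X)\quad\text{and}\quad\Rs(G+X)\ge\Rs(H+X)\quad\text{for all }X\in\GS,
\]
and $G\sim H$ if $G\su H$ and $H\su G$.
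\end{definition}

Conjugation commutes with sums, and $\Ls(\Conj G)=-\Rs(G)$. Hence $G\su H$ if and only if $\Conj H\su\Conj G$, and each statement about Left has a mirror statement about Right. A real number $s$ is identified with the game $\langle\emptyset^s\mid\emptyset^s\rangle$. Adding it to a game adds $s$ to every score and to both stops.

\subsection{Waiting Moves and Pass-allowed Stops}

The \emph{waiting moves} are $\Num0=0$ and $\Num{n+1}=\langle\Num n\mid\emptyset^0\rangle$. We write $-\Num n$ for the conjugate of $\Num n$, so that $s-\Num{n+1}=\langle\emptyset^s\mid s-\Num n\rangle$.

\begin{definition}
The stops of $G$ \emph{when Right may pass} are
\[
\Lsu(G)=\begin{cases}\ell&\text{if }\GL=\emptyset^\ell,\\ \max\Rsu(G^L)&\text{otherwise,}\end{cases}
\qquad
\Rsu(G)=\min\{\Lsu(G),\ \Lsu(G^R)\},
\]
where $G^R$ ranges over the Right options, if any. The stops \emph{when Left may pass} are $\Rso(G)=-\Lsu(\Conj G)$ and $\Lso(G)=-\Rsu(\Conj G)$.
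\end{definition}

Every stop of $G$, with or without passes, is a score of $G$.

\begin{lemma}\label{lem:stops}
Let $G,H,X\in\GS$.
\begin{enumerate}
\item[(a)] If every score of $X$ is at least $x$, then $\Ls(G+X)\ge\Lsu(G)+x$ and $\Rs(G+X)\ge\Rsu(G)+x$.
\item[(b)] $\Ls(G-\Num n)=\Lsu(G)$ for $n\ge b(G)$, and $\Rs(G-\Num n)=\Rsu(G)$ for $n>b(G)$.
\item[(c)] $\Lsu(G+H)\le\Lsu(G)+\Lsu(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is by induction on the birthday of the sum.

(a) If $G$ is left-atomic, then every score of $G+X$ is at least $\Lsu(G)+x$. Otherwise Left moves to $G^L+X$ with $\Rsu(G^L)=\Lsu(G)$, and induction applies. If $G+X$ is right-atomic, then $\Rs(G+X)$ is the greatest score of $G$ plus a score of $X$. Otherwise, induction shows that every $G^R+X$ and every $G+X^R$ has Left-stop at least $\Rsu(G)+x$.

(b) Left has no move in $-\Num n$. So $\Ls(G-\Num n)$ is $\ell$ if $\GL=\emptyset^\ell$, and is $\max\Rs(G^L-\Num n)$ otherwise. For $n>b(G)$, we have $\Rs(G-\Num n)=\min\{\Ls(G-\Num{n-1}),\Ls(G^R-\Num n)\}$. By induction, these are the expressions that define $\Lsu(G)$ and $\Rsu(G)$.

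(c) Equality holds if both games are left-atomic. Otherwise we may suppose that $\Lsu(G+H)=\Rsu(G^L+H)$. Choose $K$, either $G^L$ or a Right option of $G^L$, with $\Lsu(K)=\Rsu(G^L)\le\Lsu(G)$. Then $\Rsu(G^L+H)\le\Lsu(K+H)\le\Lsu(K)+\Lsu(H)$.
\end{proof}

By (a) and (b), $\Lsu(G)=\min_n\Ls(G-\Num n)$ and $\Rsu(G)=\min_n\Rs(G-\Num n)$, so these are the pass-allowed stops of \cite{Waiting,GSG}. It follows that \emph{all four pass-allowed stops are monotone with respect to $\su$}.

\section{Comparison, Reductions and Canonical Form}

\subsection{Comparison by a Test Game}\label{sec:comparison}

Consider the following conditions on an ordered pair of games $(G,H)$.
\begin{enumerate}
\item[(P)] $\Lsu(G)\ge\Lsu(H)$ and $\Rso(G)\ge\Rso(H)$.
\item[(L)] For each $H^L$, there is a $G^L\su H^L$ or there is an $H^{LR}\pr G$.
\item[(R)] For each $G^R$, there is an $H^R\pr G^R$ or there is a $G^{RL}\su H$.
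\end{enumerate}
Here $H^{LR}$ is a Right option of the given $H^L$, and $G^{RL}$ is a Left option of the given $G^R$. We also use a weak form of (P).
\begin{enumerate}
\item[(P$_0$)] If $H$ is left-atomic then $\Lsu(G)\ge\Lsu(H)$, and if $G$ is right-atomic then $\Rso(G)\ge\Rso(H)$.
\end{enumerate}

\begin{lemma}\label{lem:sufficient}
If $(G,H)$ satisfies \textup{(P$_0$), (L)} and \textup{(R)}, then $G\su H$.
\end{lemma}

\begin{proof}
We compare both stops of $G+X$ and $H+X$ by induction on $b(X)$. By symmetry, it is enough to treat the Left-stops. If $H$ is left-atomic and $X^{\mathcal L}=\emptyset^x$, then Lemma~\ref{lem:stops}(a) and (P$_0$) give
\[
\Ls(G+X)\ge\Lsu(G)+x\ge\Lsu(H)+x=\Ls(H+X).
\]
Otherwise Left has a best move in $H+X$. If it is to $H+X^L$, then $\Ls(G+X)\ge\Rs(G+X^L)\ge\Rs(H+X^L)$ by induction. If it is to $H^L+X$, then (L) gives one of
\begin{align*}
\Ls(G+X)&\ge\Rs(G^L+X)\ge\Rs(H^L+X),\\
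\Ls(G+X)&\ge\Ls(H^{LR}+X)\ge\Rs(H^L+X).\qedhere
\end{align*}
\end{proof}

For the converse, we build a game in which Right may challenge any one of the conditions, and Left must reply with a witness.

\begin{theorem}[Constructive Comparison]\label{thm:comparison}
Let $G,H\in\GS$. Then $G\su H$ if and only if $(G,H)$ satisfies \textup{(P), (L)} and \textup{(R)}.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the finite set of followers of the two given games. We prove the statement for all $G,H\in\mathcal F$. Fix an integer $N$ larger than every birthday and every score of a game in $\mathcal F$. Then both stops of $G+(-N)$ are negative for every $G\in\mathcal F$. For $H\in\mathcal F$, put
\[
U_H=-\Lsu(H)-\Num N,\qquad V_H=\bigl\langle\,-\Rso(H)+\Num N\bigm|-N\,\bigr\rangle,
\]
and define the \emph{test game} of $H$ recursively by
\[
H^*=\bigl\langle\,-N,\ (H^R)^*\bigm|(H^L)^*,\ U_H,\ V_H\,\bigr\rangle ,
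\]
where $H^L$ and $H^R$ range over the options of $H$, if any. Every atomic follower of $H^*$ has the form $s\pm\Num k$, so $H^*\in\GS$.

For $G,H\in\mathcal F$, write $G\tg H$ if $\Rs(G+H^*)\ge0$.

\medskip
\noindent\textit{Claim:} $G\tg H$ if and only if (P), (L) and (R) hold with $\tg$ in place of $\su$.

\medskip
\noindent\textit{Proof of the Claim.} The relation $G\tg H$ says that every Right option of $G+H^*$ has a nonnegative Left-stop. These options are of four kinds.
\begin{enumerate}
\item The Left-stop of $G+U_H$ is $\Lsu(G)-\Lsu(H)$, by Lemma~\ref{lem:stops}(b).
\item In $G+V_H$, a Left move in $G$ gives a negative result, since Right replies to $G^L+(-N)$. Her move in $V_H$ gives $\Rso(G)-\Rso(H)$, by the mirror of Lemma~\ref{lem:stops}(b).
\item In $G+(H^L)^*$, Left's move to $G+(-N)$ gives a negative result. Her other moves are to $G^L+(H^L)^*$ and $G+(H^{LR})^*$. So the Left-stop is nonnegative exactly when $G^L\tg H^L$ for some $G^L$, or $G\tg H^{LR}$ for some $H^{LR}$.
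\item In $G^R+H^*$, Left's move to $G^R+(-N)$ gives a negative result. Her other moves are to $G^R+(H^R)^*$ and $G^{RL}+H^*$. So the Left-stop is nonnegative exactly when $G^R\tg H^R$ for some $H^R$, or $G^{RL}\tg H$ for some $G^{RL}$.
\end{enumerate}
The first two kinds give (P), the third gives (L) and the fourth gives (R). This proves the Claim.

\medskip
By the Claim and induction on $b(H)$, we have $H\tg H$. Hence $G\su H$ implies $\Rs(G+H^*)\ge\Rs(H+H^*)\ge0$, that is, $G\tg H$. Conversely, $G\tg H$ implies $G\su H$, by the Claim, Lemma~\ref{lem:sufficient} and induction on $b(G)+b(H)$. So $\tg$ and $\su$ agree on $\mathcal F$, and the Claim is the theorem.
\end{proof}

Conditions (L) and (R) refer only to pairs of smaller total birthday, so the theorem decides $G\su H$ in finitely many steps.

\subsection{Reductions}\label{sec:reductions}

A Left option $A$ of $G$ is \emph{reversible through} $B$ if $B$ is a Right option of $A$ and $B\pr G$. In that case
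\begin{equation}\label{eq:sandwich}
\Rsu(A)\le\Lsu(B)\le\Lsu(G).
\end{equation}

\begin{lemma}\label{lem:floor}
If every score of $B$ is at least $\ell$ and $n\ge b(B)$, then $B\su\ell-\Num n$.
\end{lemma}

\begin{proof}
Condition (P) holds because stops are scores, (L) is vacuous, and (R) holds because $B^R\su\ell-\Num{n-1}$ by induction.
\end{proof}

\begin{definition}[\cite{GSG}]\label{def:reductions}
Let $A$ be a Left option of $G$. The \emph{reductions} for Left are as follows, where in 2--4 we assume that $A$ is reversible through $B$.
\begin{enumerate}
\item If $A\pr A'$ for another Left option $A'$, delete $A$.
\item If $B$ has Left options, replace $A$ by them.
\item Let $B^{\mathcal L}=\emptyset^\ell$. If $\Rsu(A')=\Lsu(G)$ for another Left option $A'$, delete $A$. Otherwise replace $A$ by $\ell-\Num{n+1}$, where $n\ge0$ is least such that $G\su\ell-\Num n$.
\item Let $B^{\mathcal L}=\emptyset^\ell$. If $A$ is the only Left option and $\langle\emptyset^\ell\mid\GR\rangle$ is guaranteed, replace $G$ by that game.
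\end{enumerate}
The reductions for Right are the mirror images. A game is \emph{reduced} if no reduction changes any of its followers.
\end{definition}

By Lemma~\ref{lem:floor}, the integer $n$ in reduction~3 exists and $n\le b(B)$. The next lemma covers all four reductions.

\begin{lemma}[Replacement]\label{lem:replace}
Let $G,H\in\GS$ with $\GR=\HR$ and $\Lsu(G)=\Lsu(H)$. Suppose that
\begin{enumerate}
\item[(i)] $(G,H)$ satisfies \textup{(L)};
\item[(ii)] each $G^L$ either satisfies $G^L\pr H^L$ for some $H^L$, or is reversible through a game $B$ whose Left options, if any, are all Left options of $H$.
\end{enumerate}
Then $G\sim H$.
\end{lemma}

\begin{proof}
Conditions (P$_0$) and (R) involve the first game of a pair only through its Right side and its value of $\Lsu$. So they hold for $(G,K)$ exactly when they hold for $(H,K)$. By Theorem~\ref{thm:comparison}, they therefore hold for $(G,H)$, for $(H,G)$, and for $(H,B)$ whenever $B\pr G$. By Lemma~\ref{lem:sufficient}, only (L) has to be checked for these pairs. For $(G,H)$ it is (i). For $(H,B)$, with $B$ as in (ii), it is immediate, so $H\su B$. With this, (ii) gives (L) for $(H,G)$.
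\end{proof}

\begin{theorem}[Reductions]\label{thm:reductions}
A reduction at any node of a guaranteed game gives an equivalent guaranteed game. Every sequence of reductions, each of which changes the game, is finite.
\end{theorem}

\begin{proof}
A reduction brings no new score into the game at that node or at any of its ancestors. It creates atoms only in $\ell-\Num{n+1}$ and in reduction~4, where the guaranteed property is assumed. So the result is in $\GS$.

By Lemma~\ref{lem:sufficient}, replacing an option by an equivalent game gives an equivalent game. So we may assume that the reduction is at the root and turns $G$ into $H$. We check the hypotheses of Lemma~\ref{lem:replace}. Hypothesis (ii) is clear from Definition~\ref{def:reductions}. For (i), only the new Left options matter. In reduction~2 they are covered by (L) for $G\su B$, and in reduction~3 the new option has the Right option $\ell-\Num n\pr G$.

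It remains to see that $\Lsu(H)=\Lsu(G)$. This holds in reduction~1 because $\Rsu$ is monotone, in reduction~2 by \eqref{eq:sandwich} and $\Lsu(B)=\max\Rsu(B^L)$, and in the deletion case of reduction~3 by assumption. In the other cases $\Rsu(A)=\Lsu(G)$, so \eqref{eq:sandwich} gives
\begin{equation}\label{eq:ell}
\Lsu(G)=\ell .
\end{equation}
Here $A$ is replaced by the atom $\emptyset^\ell$ or by an option whose only score is $\ell$, so $\Lsu(H)=\ell$ as well.

For finiteness, count the nodes of the game tree. Every step lowers the count, except possibly the replacement in reduction~3, which trades at least $b(B)+2$ nodes for $n+2\le b(B)+2$. Suppose that a step keeps the count, so that $n=b(B)$. Call a node \emph{plain} if its game has the form $s\pm\Num k$. If $A$ were plain, it would already be $\ell-\Num{n+1}$. So neither $A$ nor any ancestor of $A$ is plain, while all nodes of $\ell-\Num{n+1}$ are. Such a step therefore lowers the number of nodes that are not plain.
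\end{proof}

In \cite{GSG}, reduction~3 is reached through an intermediate step that replaces $A$ by $\langle\emptyset^\ell\mid B\rangle$. The same check shows that this step preserves equivalence. It does nothing when $A=\ell-\Num{n+1}$, so it does not affect which games are reduced.

\subsection{Uniqueness of Reduced Forms}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Equivalent reduced games are identical.
\end{theorem}

\begin{proof}
Let $G\sim H$ be reduced, and put $\ell=\Lsu(G)=\Lsu(H)$. We use induction on $b(G)+b(H)$. Since reductions~2 and~3 change nothing, \eqref{eq:ell} shows that a reversible Left option of either game can only be
\[
W=\ell-\Num{n+1},\qquad\text{with $n$ least such that }\ell-\Num n\pr G\sim H .
\]

\noindent\textit{Part 1: $G$ and $H$ have the same non-reversible options.}
Let $A$ be a non-reversible Left option of $G$. By (L) for $H\su G$, there is a Left option $A'\su A$ of $H$. If $A'$ were reversible, then $A'=W$, and (R) for $W\su A$ would give an $A^R\pr\ell-\Num n\pr G$, because $\ell-\Num n$ has no Left option. So $A'$ is non-reversible, and in the same way $G$ has a Left option $A''\su A'$. Reduction~1 does not apply, so $A''=A$. Thus $A\sim A'$, and these games are identical by induction. The same argument works with $G$ and $H$ exchanged, and for Right.

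\medskip
\noindent\textit{Part 2: $\GL=\HL$.}
If both games are left-atomic, then both Left sides are $\emptyset^\ell$. So, by Part~1, the Left sides can differ only if one game, say $H$, has the reversible option $W$ and $G$ has just the common options.

If $G$ has Left options, then one of them has $\Rsu(G^L)=\ell$, and reduction~3 deletes $W$ from $H$. If not, then $\GL=\emptyset^\ell$ and $\HL=\{W\}$. A score on the Right side of $H$ either occurs in a non-reversible option, which is shared with $G$, or comes from an atom $\HR$ or a reversible option, and then equals $\Rso(H)=\Rso(G)$. In each case it is a score of $G$, so it is at least $\ell$. Hence reduction~4 applies to $H$. Both alternatives contradict that $H$ is reduced.

By symmetry, $\GR=\HR$ too.
\end{proof}

\begin{corollary}[Canonical Form]
From any $G\in\GS$, reductions in any order end at the unique reduced game equivalent to $G$. This game has the least birthday and the fewest leaves in its congruence class.
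\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:reductions} and~\ref{thm:unique}, and note that no reduction increases the birthday or the number of leaves.
\end{proof}

\section{Inverses and Conjugates}\label{sec:conjugates}

Nothing from Sections~\ref{sec:reductions} and~\ref{sec:unique} is needed for the next two results.

\begin{theorem}[One-sided Conjugate Property]\label{thm:onesided}
Let $G,H\in\GS$. If $G+H\su0$, then $G\su\Conj H$.
\end{theorem}

\begin{proof}
We use induction on $b(G)+b(H)$, and check the hypotheses of Lemma~\ref{lem:sufficient} for the pair $(G,\Conj H)$.

Apply Theorem~\ref{thm:comparison} to $G+H\su0$. Since $0$ has no options, (R) says that Left can answer every Right move in $G+H$ by moving to some $G'+H'\su0$. By induction, $G'\su\Conj{H'}$. Her answer to $G+H^R$ thus gives $G^L\su\Conj{H^R}$ or $G\su\Conj{H^{RL}}$, which is (L). Her answer to $G^R+H$ gives $G^R\su\Conj{H^L}$ or $G^{RL}\su\Conj H$, which is (R).

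For (P$_0$), Lemma~\ref{lem:stops}(c) gives $\Lsu(G)+\Lsu(H)\ge\Lsu(G+H)\ge0$. Also, a right-atomic game $K$ has $\Rso(K)\ge\Lsu(K)$, because $\Rso(K)$ is its greatest score. If $\Conj H$ is left-atomic, then $H$ is right-atomic, and
\[
\Lsu(G)\ge-\Lsu(H)\ge-\Rso(H)=\Lsu(\Conj H).
\]
If $G$ is right-atomic, then
\[
\Rso(G)\ge\Lsu(G)\ge-\Lsu(H)=\Rso(\Conj H).\qedhere
\]
\end{proof}

\begin{corollary}[Conjugate Property]\label{cor:conjugate}
Let $G,H\in\GS$. If $G+H\sim0$, then $H\sim\Conj G$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:onesided} gives $H\su\Conj G$ from $H+G\su0$. Its mirror gives $H\pr\Conj G$ from $H+G\pr0$.
\end{proof}

The conjugate of a reduced game is reduced. So if $G$ and $H$ in Corollary~\ref{cor:conjugate} are reduced, then $H$ is identical to $\Conj G$, by Theorem~\ref{thm:unique}.

Theorem~\ref{thm:onesided} cannot be reversed. The game $G=\langle\emptyset^{-1}\mid\emptyset^{1}\rangle$ is its own conjugate, so $G\su\Conj G$, but $\Ls(G+G)=-2$.

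\end{document}
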